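\documentclass[prd,aps,amsmath,amssymb,letter]{revtex4}
\begin{document}
\title{Enhancement and suppression of flow anisotropies by magnetic field
in relativistic heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic field in a heavy-ion collision has been estimated to raise the
elliptic flow $v_2$ by about 30\%, while simulations have found enhancement,
suppression, or no effect. We solve boost-invariant resistive
magnetohydrodynamics in closed form at leading order in transverse gradients,
for arbitrary field strength, conductivity, viscosity, equation of state and
initial profiles. For an inviscid plasma with $c_s^2\le 1/3$ and a field normal
to the reaction plane, the solution gives a sign rule valid for every field
strength and conductivity. The field enhances $v_2$ if it falls along the
impact parameter direction at least as fast as the cube root of the entropy
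density. This exponent cannot be lowered, and a uniform field always suppresses
$v_2$. Two further solvable limits show that both signs survive to late times.
In particular, for small density perturbations a uniform field reverses the
final flow anisotropy whenever the Alfv\'en speed exceeds the sound speed.
\end{abstract}
\maketitle

It was proposed by Mohapatra, Saumia and Srivastava \cite{mss} that the magnetic
field in relativistic heavy-ion collisions affects the flow coefficients,
because magnetosonic waves travel faster across the field than along it. They
took a uniform field, assumed the flow to be proportional to the group velocity
of the fast wave, and estimated an increase of $v_2$ by up to 30\%. Tuchin found
a similar increase from anisotropic viscosity \cite{tuchin}. Simulations of
magnetohydrodynamics (MHD) have since given a mixed picture. The effect was
negligible in ref.~\cite{echo1}. Enhancement was seen with a prescribed Gaussian
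field \cite{reduced} and with an amplified dynamical field \cite{echo2}. A
recent resistive calculation finds that the matter anisotropy is only weakly
affected \cite{shiva}. Das, Dave, Saumia and Srivastava \cite{das} found both
signs. They observed that $v_2$ typically rises when the field is contained in
the plasma and falls when it extends well beyond it, and they related the
suppression to Lenz's law.

Analytic work has covered Bjorken flow without transverse motion \cite{bjmhd},
fields carried by given rotationally symmetric flows \cite{shokri}, and
recently resistive fields on a Bjorken background and benchmark solutions for
codes \cite{recent}. Closest to our problem is the work of Pu and Yang
\cite{puyang}, who obtained the transverse flow induced at order $B^2$ in a
homogeneous plasma by a prescribed field depending on one coordinate (see
\cite{hm} for related perturbative solutions). To our knowledge there is no
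analytic result for $v_2$ of a finite fireball with a dynamical field of
arbitrary strength, and no derivation of the boundary between enhancement and
suppression.

In this paper we obtain both, at leading order in transverse gradients. The
result replaces the estimate of \cite{mss} by a formula derived from the
equations of motion, and turns the observation of \cite{das} into a sharp
criterion. It also shows that the uniform field assumed in \cite{mss} lowers
$v_2$. We then remove the restriction to small gradients in two limits. One is
a weak localized field in a fireball with a soft equation of state. The other
is a small density perturbation in a uniform field of any strength.

We make no assumption about the lifetime of the field, which is determined by
Maxwell's equations and Ohm's law. The conductivity $\sigma>0$ may depend on the
local temperature. The plasma is neutral and boost invariant. We take its
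permeability to be 1, as in \cite{mss}, and its equation of state and viscous
stresses to have no explicit dependence on the field. (The mechanisms of
refs.~\cite{tuchin,pang} are therefore not included.) In Heaviside-Lorentz
units, a transverse magnetic field and the accompanying electric field $E$
along the beam are given by a flux function $\psi(\tau,x,y)$,
\begin{equation}
{\bf B}={1\over\tau}(\partial_y\psi,-\partial_x\psi),\qquad
E=-{1\over\tau}\partial_\tau\psi .
\label{fields}
\end{equation}
The impact parameter is along $x$, and $\nabla$ denotes the transverse gradient.
Let ${\bf v}$ be the transverse velocity, $\gamma$ its Lorentz factor, and $J$
the current along the beam. The laws of Amp\`ere and Ohm are
\begin{equation}
\partial_\tau E=-{\nabla^2\psi\over\tau}-J,\qquad
J=\sigma\gamma\Big(E-{{\bf v}\cdot\nabla\psi\over\tau}\Big).
\label{maxwell}
\end{equation}
The stress tensor of the matter, with longitudinal pressure $P_L$, obeys
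\begin{equation}
\partial_\tau(\tau T^{\tau\tau})+\tau\partial_iT^{\tau i}+P_L=\tau JE,\qquad
\partial_\tau(\tau T^{\tau i})+\tau\partial_jT^{ij}=J\partial_i\psi .
\label{cons}
\end{equation}
We start at $\tau=\tau_0$ with ${\bf v}=0$ and $E=0$, and write
$L=\ln(\tau/\tau_0)$. \\

{\bf Early transverse flow}

Let the initial state of the matter and the initial field be fixed smooth
functions of $(x/R,y/R)$. We expand in $1/R$ at fixed $\tau$, which is
appropriate while the elapsed time is small compared to the transverse scales
of both profiles. Without a field this is the expansion behind the universal
early flow of Vredevoogd and Pratt \cite{vp}. Neither the field nor the
eccentricity is assumed small.

Written in terms of ${\bf B}$, the equations are unchanged when the signs of
$\nabla$, ${\bf v}$, $T^{\tau i}$, $E$ and $J$ are reversed together. Hence
${\bf v}$, $E$ and $J$ are odd in $1/R$, while ${\bf B}$, $T^{ij}$ and the energy
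density $e$ are even. At zeroth order no current flows. Then $\tau{\bf B}$ is
constant for any $\sigma$, so $\nabla\psi$ keeps its initial value. The matter at
each transverse point follows the Bjorken evolution it would have without the
field, viscous or not, with $T^{ij}=P_T\delta^{ij}$.

At first order the Landau condition $T^{\tau i}=ev^i+T^{ij}v^j$ gives
$T^{\tau i}=wv^i$, where $w=e+P_T$. Define $Q=\int_{\tau_0}^\tau J\,d\tau'$. Since
$\nabla\psi$ is constant, the momentum equation and Amp\`ere's law can both be
integrated:
\begin{equation}
{\bf v}={\bf v}^{(0)}+{Q\,\nabla\psi\over\tau w},\qquad
{\bf v}^{(0)}=-{1\over\tau w}\int_{\tau_0}^\tau\tau'\,\nabla P_T\,d\tau',\qquad
E=-L\nabla^2\psi-Q .
\label{vel}
\end{equation}
Here ${\bf v}^{(0)}$ is the flow without the field. Inserting these expressions
in Ohm's law, and using $|\nabla\psi|^2=\tau^2B^2$, leaves one linear equation at
each transverse point,
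\begin{equation}
\partial_\tau Q+\sigma(1+\beta)Q=\sigma{\cal E},\qquad \beta={B^2\over w},\qquad
{\cal E}=-L\nabla^2\psi-{{\bf v}^{(0)}\cdot\nabla\psi\over\tau}.
\label{ode}
\end{equation}
Its solution is
\begin{equation}
Q(\tau)=\int_{\tau_0}^\tau G(\tau,\tau')\,\sigma{\cal E}\,d\tau',\qquad
G(\tau,\tau')=\exp\Big[-\int_{\tau'}^\tau\sigma(1+\beta)\,d\tau''\Big].
\label{sol}
\end{equation}
Eqs.~(\ref{vel}) and (\ref{sol}) give the flow to all orders in $B$ and $\sigma$,
with relative corrections of order $1/R^2$. For $\sigma\to\infty$ we have
$Q={\cal E}/(1+\beta)$, so that
\begin{equation}
{\bf v}={\bf v}^{(0)}-{\tau L\,\nabla^2\psi+{\bf v}^{(0)}\cdot\nabla\psi\over
\tau^2(w+B^2)}\,\nabla\psi .
\label{ideal}
\end{equation}
The flow along the field is unchanged. Across the field there are two competing
terms. The first is the impulse from magnetic pressure and tension. The second
arises because part of the momentum supplied by the thermal pressure is carried
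by the field. \\

{\bf Elliptic flow}

We now take an inviscid plasma, with $w=Ts$ and any equation of state for which
$0<c_s^2\le c_m^2<1$. Let $s_0(x,y)$ be the initial entropy density. At zeroth
order $\tau s=\tau_0s_0$ and $\nabla P=c_s^2w\nabla\ln s_0$, so
\begin{equation}
{\bf v}^{(0)}=-h\,\nabla\ln s_0,\qquad
h={1\over T}\int_{\tau_0}^\tau c_s^2\,T\,d\tau' .
\label{h}
\end{equation}
Freeze-out at temperature $T_f$ and entropy density $s_f$ occurs at
$\tau_f=\tau_0s_0/s_f$, in the bounded region where $s_0>s_f$. For Boltzmann
statistics the Cooper-Frye spectrum \cite{cf} is proportional to
\[
\int d^2x\;\tau_f\Big[m_TK_1\Big({\gamma m_T\over T_f}\Big)
-{\bf p}_T\cdot\nabla\tau_f\,K_0\Big({\gamma m_T\over T_f}\Big)\Big]
\exp\Big({\gamma\,{\bf p}_T\cdot{\bf v}\over T_f}\Big).
\]
We expand this at fixed $p_T$. (An early freeze-out expansion was used for
deformed Gubser flow without a field in \cite{hatta}.) Write
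${\bf a}\circ{\bf b}=a_xb_x-a_yb_y$. The angular average of
$\cos2\phi_p\,({\bf p}_T\cdot{\bf a})({\bf p}_T\cdot{\bf b})$ is
$p_T^2\,{\bf a}\circ{\bf b}/4$. The second harmonic therefore first appears at
order $1/R^2$, and involves only the first order velocity:
\begin{equation}
v_2(p_T)={p_T^2\over8T_f^2}\,
\big\langle{\bf v}\circ{\bf v}-\kappa\,{\bf v}\circ\nabla\tau_f\big\rangle_f,\qquad
\kappa={2T_fK_0(m_T/T_f)\over m_TK_1(m_T/T_f)}>0 .
\label{v2}
\end{equation}
The average is over the freeze-out surface with weight $\tau_f\,d^2x$. With
Eqs.~(\ref{vel}) and (\ref{sol}), this gives $v_2$ for any initial field. All
statements about $v_2$ below refer to this leading order.

Consider a field normal to the reaction plane throughout the plasma. Since
$\nabla\cdot{\bf B}=0$, it has the form $B(\tau,x)\hat{\bf y}$. Assuming
$\partial_xs_0\ne0$ almost everywhere, we define
\begin{equation}
N={\partial_x\ln|B|\over\partial_x\ln s_0},\qquad
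N_c(\tau)={h\over\tau L}={1\over L}\int_{\tau_0}^\tau
c_s^2\,{\tau'T(\tau')\over\tau T(\tau)}\,{d\tau'\over\tau'} .
\label{N}
\end{equation}
Thus $N$ is the local exponent in $B\propto s_0^N$ along $x$, and it does not
depend on time. The product $\tau T$ increases with time, because
$d\ln(\tau T)/d\ln\tau=1-c_s^2$. Hence $0<N_c<c_m^2$ for $\tau>\tau_0$, and
$N_c\to c_s^2$ as $\tau\to\tau_0$. For constant sound speed,
\begin{equation}
N_c=c_s^2\,{1-\exp[-(1-c_s^2)L]\over(1-c_s^2)L}.
\label{Nc}
\end{equation}

With $\partial_x\psi=-\tau B$, Eqs.~(\ref{ode}) and (\ref{h}) give
\[
{\cal E}\,\partial_x\psi=-\tau^2LB\,\partial_xB-\tau B^2v_x^{(0)}
=\beta\,\tau wv_x^{(0)}\Big({N\over N_c}-1\Big).
\]
The time dependence of $\tau wv_x^{(0)}$ is that of $hT$, which is increasing. So
$v_y=v_y^{(0)}$ and $v_x=r\,v_x^{(0)}$, where
\begin{equation}
r-1=\int_{\tau_0}^\tau G(\tau,\tau')\,\sigma\beta\,
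{(hT)(\tau')\over(hT)(\tau)}\Big({N\over N_c(\tau')}-1\Big)d\tau' .
\label{r}
\end{equation}
In terms of the instantaneous Alfv\'en speed, $v_A^2=\beta/(1+\beta)$, the ideal
limit is
\begin{equation}
r=1+v_A^2\Big({N\over N_c}-1\Big)\qquad(\sigma\to\infty).
\label{rideal}
\end{equation}
Eq.~(\ref{v2}) becomes
\begin{equation}
v_2={p_T^2\over8T_f^2}\Big\langle h(hr^2+\kappa\tau_fr)(\partial_x\ln s_0)^2
-h(h+\kappa\tau_f)(\partial_y\ln s_0)^2\Big\rangle_f .
\label{v2r}
\end{equation}
The field enters only through $r$, and the integrand increases with $r$ for
$r>0$. We obtain the following rule, for every nonzero field strength, every
conductivity and every $p_T>0$.

(i) {\it If $N\ge c_m^2$ throughout the plasma, then $v_2(B)>v_2(0)$.} Indeed
$N>N_c$ at all times, so Eq.~(\ref{r}) gives $r>1$.

(ii) {\it If $0\le N<N_c$ throughout the plasma up to freeze-out, then
$v_2(B)<v_2(0)$. This always holds for a uniform field.} Here the last factor in
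Eq.~(\ref{r}) lies in $[-1,0)$. Therefore
\[
0<1-r\le\int_{\tau_0}^\tau G\,\sigma(1+\beta)\,d\tau'=1-G(\tau,\tau_0)<1 .
\]

The threshold in (i) cannot be lowered. For $c_s=c_m$ and any constant $N$ with
$0\le N<c_m^2$, case (ii) applies if freeze-out is early enough. For
$c_m^2=1/3$, condition (i) says that $B$ falls at least as fast as $s_0^{1/3}$. If
$s_0$ and $B$ are Gaussians of widths $R_x$ and $R_B$ along $x$, then
$N=R_x^2/R_B^2$ and the condition is $R_B\le\sqrt3\,R_x$.

Eq.~(\ref{rideal}) also shows when the argument of \cite{mss} applies. For $N=1$
and $\tau\to\tau_0$ it gives $r=c_\perp^2/c_s^2$, where
$c_\perp^2=c_s^2+v_A^2(1-c_s^2)$ is the squared speed of the fast wave across the
field. The faster wave thus sets the acceleration when the flux is distributed
like the entropy. A uniform field has the same wave speed, but it supplies
inertia without a pressure gradient, and $r=1-v_A^2$.

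To find the size of the effect, let $s_0$ be any function of
$x^2/R_x^2+y^2/R_y^2$, with eccentricity
$\varepsilon=(R_y^2-R_x^2)/(R_y^2+R_x^2)>0$. On the freeze-out surface $h$ and
$\tau_f$ depend only on $s_0$. For $r=1$ the two terms in Eq.~(\ref{v2r}) are
therefore in the ratio $R_y^2:R_x^2$, and we get
\begin{equation}
{v_2(B)\over v_2(0)}=1+{1+\varepsilon\over2\varepsilon}\,
\Big\langle\!\Big\langle{h(r^2-1)+\kappa\tau_f(r-1)\over h+\kappa\tau_f}
\Big\rangle\!\Big\rangle .
\label{ratio}
\end{equation}
This average has the positive weight
$\tau_fh(h+\kappa\tau_f)(\partial_x\ln s_0)^2\,d^2x$. The quantity averaged lies
between $r-1$ and $r^2-1$.

As an example we take the values of \cite{mss} at the center of a Gaussian
fireball: $B=10^5$ MeV$^2$ and $T=180$ MeV at $\tau_0=1$ fm, with
$P=37\pi^2T^4/90$. We choose $T_f=150$ MeV and $\varepsilon=0.4$, so that the
evolution lasts at most 0.73 fm. At the center $\beta$ falls from 0.587 to 0.408.
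For both $N=0$ and $N=1$ the field on the freeze-out surface is smallest at the
center, so $v_A^2>0.289$ on the whole surface. Using $N_c<1/3$,
Eqs.~(\ref{rideal}) and (\ref{ratio}) give for an ideal conductor
\begin{equation}
{v_2(B)\over v_2(0)}<0.5\quad(N=0),\qquad\qquad
{v_2(B)\over v_2(0)}>2\quad(N=1).
\end{equation}
The same central field can thus halve or double $v_2$, depending on its profile.

Finite conductivity limits the effect. For $c_s^2=1/3$ and $\sigma\propto T$, the
product $\sigma\beta\tau$ is constant in time. Also $hT\propto\exp(2L/3)-1$ is
convex in $L$, so the ratio of $hT$ in Eq.~(\ref{r}) is at most $L'/L$. Since
$G\le1$,
\begin{equation}
|r-1|\le{1\over2}\,\sigma\beta\tau L\,\max_{\tau'}\Big|{N\over N_c(\tau')}-1\Big| .
\end{equation}
Take $\sigma=0.04\,T$, the value quoted in \cite{das}, and any profile with
$0\le N\le1$ in the above example. Then $\sigma\beta\tau L\le0.0118$ at freeze-out,
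and the last factor is below 2.6 by Eq.~(\ref{Nc}). Hence $|r-1|<0.016$, and
$v_2$ changes by less than 6\%. \\

{\bf Localized fields}

We next allow curved field lines, for a field that decreases rapidly in all
transverse directions. We take an ideal conductor, constant $c_s$ and
$s_0\propto\exp(-x^2/2R_x^2-y^2/2R_y^2)$ with $R_y\ge R_x$, and work to order $B^2$.
We study the momentum anisotropy of the matter,
$\Pi=\int(T^{xx}-T^{yy})\,d^2x$. Integration by parts gives the usual magnetic
virial identity \cite{virial} in the form
\begin{equation}
-\int x\,\partial_x\psi\,\nabla^2\psi\,d^2x=\int y\,\partial_y\psi\,\nabla^2\psi\,d^2x
=\tau^2H,\qquad H={1\over2}\int(B_y^2-B_x^2)\,d^2x .
\label{vir}
\end{equation}
At leading order in gradients the change of $\Pi$ is
$2\int w\,{\bf v}^{(0)}\circ({\bf v}-{\bf v}^{(0)})\,d^2x$, with
${\bf v}^{(0)}=h(x/R_x^2,y/R_y^2)$. Eqs.~(\ref{ideal}) and (\ref{vir}) then give
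\begin{equation}
\Delta\Pi=2h^2\Big[{H\over N_c}\Big({1\over R_x^2}+{1\over R_y^2}\Big)
-\int\Big({x^2B_y^2\over R_x^4}-{y^2B_x^2\over R_y^4}\Big)d^2x\Big].
\label{sumrule}
\end{equation}
If the field pattern has size $\ell$, the first term scales as $\ell^2$ and the
second as $\ell^4$. For example, for the dipole pattern
$\psi\propto x\exp[-(x^2+y^2)/2\ell^2]$ one has $H>0$ and
$\int(x^2B_y^2-y^2B_x^2)\,d^2x=2\ell^2H$. A round plasma of width $R$ then acquires
a positive anisotropy for $\ell^2<R^2/N_c$ and a negative one for
$\ell^2>R^2/N_c$.

The first term of Eq.~(\ref{sumrule}) can be followed to all times when the
equation of state is soft. Take $c_s\to0$ with $v/c_s$, $c_s\tau$ and
$\beta/c_s^2$ fixed, and let the field be smooth and of compact support. In this
limit $w\propto s$ and the displacement current drops out. With $\rho=\tau w$ and
$d/d\tau=\partial_\tau+{\bf v}\cdot\nabla$, the equations become
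\begin{equation}
{d\rho\over d\tau}=-\rho\,\nabla\cdot{\bf v},\qquad
\rho{d{\bf v}\over d\tau}=-c_s^2\nabla\rho-{\nabla^2\psi\,\nabla\psi\over\tau},\qquad
{d\psi\over d\tau}=0 .
\label{soft}
\end{equation}
Let $\langle\cdot\rangle$ be the average with weight $\rho$, and
$X_i^2=\langle x_i^2\rangle$ for $i=x,y$, with no sum over $i$. Then
$X_i\dot X_i=\langle x_iv_i\rangle$. Differentiating once more and using
Eq.~(\ref{vir}), we find
\begin{equation}
X_i\ddot X_i=c_s^2\pm\mu+\Sigma_i,\qquad \mu={H\over\int w\,d^2x},\qquad
\Sigma_i=\langle v_i^2\rangle-\dot X_i^2
=\Big\langle\Big(v_i-x_i{\dot X_i\over X_i}\Big)^2\Big\rangle ,
\label{moments}
\end{equation}
where the upper sign is for $x$. Without the field the solution is the
self-similar Gaussian cloud \cite{dyson}, with $v_i=x_i\dot X_i/X_i$. The field
changes the velocity at order $B^2$. Since $\Sigma_i$ is the average of a square,
it is of order $B^4$. To order $B^2$ we may also compute $\mu$ from the flux
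carried by the unperturbed flow, $\psi=\psi(\tau_0,xR_x/X_x,yR_y/X_y)$. This gives
\begin{equation}
\mu={\tau_0\over\tau}\Big(\mu_y\Lambda-{\mu_x\over\Lambda}\Big),\qquad
\Lambda={X_y/R_y\over X_x/R_x},\qquad
\mu_i={\int B_i^2\,d^2x\over2\int w\,d^2x}\bigg|_{\tau_0} .
\end{equation}
The moment equations therefore close, for any shape of the field.

Multiplying Eq.~(\ref{moments}) by $\dot X_i/X_i$ and integrating, we get
$\dot X_i^2/2=c_s^2\ln(X_i/R_i)\pm I_i$, where
$I_i=\int_{\tau_0}^\tau(\mu\dot X_i/X_i)\,d\tau'$. The part of order $B^2$ is
$\dot X_i^2\,d(\delta X_i/\dot X_i)/d\tau=\pm I_i$, and $\delta X_i/\dot X_i$
vanishes at $\tau_0$. Solving for $\delta X_i$ and substituting back, we obtain
\begin{equation}
\Delta\langle v_x^2-v_y^2\rangle=2\sum_{i=x,y}\Big[I_i+c_s^2{\dot X_i\over X_i}
\int_{\tau_0}^\tau{I_i\over\dot X_i^2}\,d\tau'\Big],
\label{alltime}
\end{equation}
with unperturbed $X_i$ on the right. At early times this reduces to
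$2c_s^2(\tau-\tau_0)\tau L\mu\,(R_x^{-2}+R_y^{-2})$, in agreement with the first
term of Eq.~(\ref{sumrule}).

Every term in Eq.~(\ref{alltime}) is positive as long as $\mu$ has been positive.
To bound $\Lambda$, write $X_i=R_iF(u_i)$ with $u_i=c_s(\tau-\tau_0)/R_i$, where
$FF''=1$, $F(0)=1$ and $F'(0)=0$. Since $F''$ decreases, $F'$ is concave, and so
$F-1\ge uF'/2$. Thus $F/u^2$ decreases, which implies $\Lambda\ge R_x^2/R_y^2$. We
conclude that in this limit {\it a localized field enhances the momentum
anisotropy at all times if $\mu_y/\mu_x>R_y^4/R_x^4$.} \\

{\bf Magnetosonic waves}

Finally we return to the setting of \cite{mss}, with a uniform, constant field
along $y$ in an ideal conductor. We take a static homogeneous background and a
small, square integrable entropy perturbation $\delta=\delta s/s$, which is
independent of $z$ and initially at rest. We keep all wavelengths and both the
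fast and the slow wave. Let $\xi$ be the displacement of the field lines along
$x$. For a wave vector ${\bf k}=k(\cos\phi,\sin\phi)$ the standard linearized
equations \cite{mhd} are
\[
\dot\delta=-i{\bf k}\cdot{\bf v},\qquad \dot\xi=v_x,\qquad
(1+\beta)\dot v_x=-ic_s^2k_x\delta-\beta k^2\xi,\qquad
\dot v_y=-ic_s^2k_y\delta .
\]
Put $a=\sqrt{1-v_A^2}$ and $b=\sqrt{1-c_s^2}$, so that $c_\perp^2=1-a^2b^2$. For
${\bf U}=(v_x/a,v_y)$ and ${\bf Z}=(ic_s\delta,\sqrt\beta\,k\xi)$ the equations read
\begin{equation}
\dot{\bf U}=-kM{\bf Z},\qquad \dot{\bf Z}=kM^T{\bf U},\qquad
M=\begin{pmatrix}ac_s\cos\phi&v_A\\ c_s\sin\phi&0\end{pmatrix}.
\end{equation}
Write the singular value decomposition as
$M=\sum_\pm c_\pm{\bf m}_\pm{\bf n}_\pm^T$. The $c_\pm$ are the phase velocities of
the two waves. Since $\xi=0$ initially,
\[
{\bf U}(t)=-ic_s\delta_{\bf k}\sum_\pm{\bf m}_\pm\,n_{\pm1}\sin(c_\pm kt),
\]
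where $\delta_{\bf k}$ is the initial perturbation. For small $t$ this reproduces
$r=1-v_A^2$.

For almost every $\phi$ we have $c_+>c_->0$. By the Riemann-Lebesgue lemma, the
oscillating terms in $\int|U_j|^2d^2k$ then vanish as $t\to\infty$. In this limit
$|U_1|^2$ and $|U_2|^2$ can be replaced by $c_s^2|\delta_{\bf k}|^2(1\pm D)/4$, with
the upper sign for $U_1$. Orthonormality of the singular vectors gives
\[
D=(m_{+1}^2-m_{+2}^2)(n_{+1}^2-n_{+2}^2)
={[(MM^T)_{11}-(MM^T)_{22}]\,[(M^TM)_{11}-(M^TM)_{22}]\over(c_+^2-c_-^2)^2}.
\]
The matrix $MM^T$ has determinant $\zeta=c_s^2v_A^2\sin^2\phi$ and trace
$c_\perp^2+\zeta$. The denominator is therefore
$(c_\perp^2+\zeta)^2-4\zeta=(\zeta_+-\zeta)(\zeta_--\zeta)$, with
$\zeta_\pm=(1\pm ab)^2$. The numerator is
$[c_\perp^2-(1+a^2)\zeta/v_A^2]\,[c_\perp^2-2v_A^2+\zeta]$, which equals
$-4a^2(1\pm ab)(a\pm b)^2/v_A^2$ at $\zeta=\zeta_\pm$. Partial fractions in $\zeta$
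give
\begin{equation}
v_A^2D=-(1+a^2)+{a\over b}\sum_\pm
{\pm(1\pm ab)(a\pm b)^2\over(1\pm ab)^2\cos^2\phi+(a\pm b)^2\sin^2\phi}.
\label{D}
\end{equation}

Let the initial perturbation be any function of $x^2/R_x^2+y^2/R_y^2$ with
$R_y\ge R_x$. Whatever its radial shape, $\int|\delta_{\bf k}|^2k\,dk$ is
proportional to $1/(R_x^2\cos^2\phi+R_y^2\sin^2\phi)$. We use the Poisson kernel,
\[
{pq\over p^2\cos^2\phi+q^2\sin^2\phi}
=1+2\sum_{n\ge1}\Big({q-p\over q+p}\Big)^n\cos2n\phi\qquad(p,q>0).
\]
Applied to this weight, it shows that the average of $\cos2n\phi$ is $\chi^n$,
where $\chi=(R_y-R_x)/(R_y+R_x)$. Applied to Eq.~(\ref{D}), it gives geometric
series for the average $\bar D$, with sum
\begin{equation}
v_A^2\bar D=-(1+a^2)+{a\over b}\Big[(a+b){1-\lambda_+\chi\over1+\lambda_+\chi}
-|a-b|\,{1-\lambda_-\chi\over1+\lambda_-\chi}\Big].
\label{Dbar}
\end{equation}
Here $\lambda_+=\lambda_A\lambda_s$ and
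$\lambda_-=\min(\lambda_A/\lambda_s,\lambda_s/\lambda_A)$, with
$\lambda_A=(1-a)/(1+a)$ and $\lambda_s=(1-b)/(1+b)$. The fully developed flow
anisotropy is then
\begin{equation}
{\cal A}(B)\equiv\lim_{t\to\infty}
{\int(v_x^2-v_y^2)\,d^2x\over\int(v_x^2+v_y^2)\,d^2x}
={a^2(1+\bar D)-(1-\bar D)\over a^2(1+\bar D)+(1-\bar D)}\le\bar D .
\label{A}
\end{equation}
Without the field ${\bf v}$ is parallel to ${\bf k}$, and ${\cal A}(0)=\chi$.

There are two regimes. For $0<v_A<c_s$ we have $a>b$. Expressing $a$ and $b$
through $\lambda_A$ and $\lambda_s$, Eq.~(\ref{Dbar}) becomes
\begin{equation}
\bar D=-\lambda_A+\chi(1-\lambda_A)\,
{\lambda_s-\lambda_A(1+\lambda_s+\lambda_s^2)-\lambda_A\lambda_s(1+\lambda_A)\chi
\over(\lambda_s+\lambda_A\chi)(1+\lambda_A\lambda_s\chi)} .
\end{equation}
The numerator of the fraction is less than $\lambda_s$ and its denominator is at
least $\lambda_s$, so $\bar D<\chi$. For a round perturbation $\bar D=-\lambda_A$,
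which means
\begin{equation}
\lim_{t\to\infty}{\int v_x^2\,d^2x\over\int v_y^2\,d^2x}=(1-v_A^2)^{3/2},
\end{equation}
independently of the radial shape and of the value of $c_s>v_A$. For
$v_A\ge c_s$ we have $a\le b$. Both fractions containing $\chi$ in
Eq.~(\ref{Dbar}) lie between 0 and 1, so $v_A^2\bar D\le a^2/b-1<0$.

Thus {\it a uniform field of any strength lowers the final anisotropy, and for
$v_A\ge c_s$ it makes the anisotropy negative at every eccentricity.} The
parameters for which \cite{mss} estimated a 30\% enhancement give $v_A^2=0.37$,
and lie in this second regime.

Each of our results holds in a stated limit. None of them covers a long-lived
fireball with relativistic transverse velocities, so the numbers above are not
predictions for measured $v_2$. We have also left out rapidity dependence and
the initial electric field. The comparison with simulations is therefore
qualitative. The sign rule and Eq.~(\ref{sumrule}) agree with the change of sign
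seen in \cite{das}. Case (i) agrees with the enhancement in \cite{echo2}, which
was attributed there to the field profile resembling that of the pressure. The
bound at finite conductivity is in line with the weak effect found in
\cite{shiva}. The possibility raised in \cite{mss}, that the field leaves room
for a larger $\eta/s$, depends in our solution on the field being narrow enough
and the conductivity large enough. Eqs.~(\ref{sol}), (\ref{alltime}) and
(\ref{A}) provide tests for the MHD codes needed to study this at realistic
lifetimes.

\end{document}
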